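# A short proof that three Mazur manifolds are not symplectic fillings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cavallo proved that the Akbulut–Kirby contractible manifolds bounded by Σ(2,3,13), Σ(2,5,7) and Σ(3,4,5) are not symplectic fillings, even after connected sum with any closed 4-manifold. We give a short proof that treats all cases at once. A Legendrian front with three crossings shows that the belt circle of the 2-handle has a Legendrian representative with tb = 0. In a filling, the cocore would therefore violate the slice-Bennequin inequality.

## 1. Introduction

Manifolds are smooth and oriented, and contact structures are positive and cooriented. A *filling* of $(Y,\xi)$ is a weak symplectic filling: a compact $(X,\omega)$ with $\omega^2>0$, $\partial X=Y$ and $\omega|_\xi>0$. This includes strong and Stein fillings.

Let $W_m=W^-(0,m)$ be the contractible manifold of Akbulut and Kirby [AK], written $W^-(m)$ in [C]. Its Kirby diagram is the Mazur link $A\cup K$, recalled in §3, with $A$ dotted and $K$ framed by $m$. Put $Y_m=\partial W_m$. By [AK, Theorem 2],

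$$Y_2=\Sigma(2,3,13),\qquad Y_3=\Sigma(2,5,7),\qquad Y_4=\Sigma(3,4,5).$$

These are oriented as links of singularities. We check the orientations at the end of §3.

**Theorem 1** (Cavallo [C, Theorem 1.1]). *For $m=2,3,4$ and every closed 4-manifold $Z$, the manifold $W_m\#Z$ is not a filling of any contact structure.*

**Previous work.** Mark and Tosun [MT, Theorem 1.8] proved that $W_2$ has no Stein structure. To my knowledge, the only previous proof of Theorem 1 is the one in [C], which has two separate parts.

- For $m=3,4$, it follows a slice knot through two long, computer-assisted sequences of Kirby moves. It then computes τ-invariants of this knot and uses them to determine the Heegaard Floer cobordism map of $W_m$.
- For $m=2$, it uses Mark and Tosun's identification of a capped-off $W_2$ with $E(1)$. The summand $Z$ then requires an analysis of Seiberg–Witten chambers and a neck-stretching argument.

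**What is new.** Let $J\subset Y_m$ be the belt circle of the 2-handle, that is, a meridian of $K$. We replace both parts by the following elementary statement.

**Proposition 2.** *For every $m\ge2$, there is a Stein fillable contact structure $\xi_m$ on $Y_m$ in which $J$ is Legendrian with $\operatorname{tb}(J)=0$.*

Its proof uses one Rolfsen twist, the symmetry of the three-component chain link, and one front. There is no invariant to compute beyond tb, no division into cases, and no separate argument for $Z$.

The idea of playing a slice knot against the scarcity of contact structures on $Y_m$ comes from [C]. Chain links were used by Yamada [Y] to study surgeries on the Mazur link.

## 2. Proof of Theorem 1

We use two known facts.

**Slice-Bennequin inequality** ([MR, Theorem A] with [KM, Theorem 1.1]). *Suppose a Legendrian knot in $(Y,\xi)$ bounds a smooth properly embedded disk $D$ in a filling of $(Y,\xi)$. Then its contact framing is at most $-1$ relative to the framing induced by $D$.*

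No minimality assumption on the filling is needed.

**Uniqueness** ([MT, Theorem 1.7], [ACM, Proposition 1.7]). *Each of $\Sigma(2,3,13)$, $\Sigma(2,5,7)$, $\Sigma(3,4,5)$ has only one fillable contact structure, up to isotopy and reversal of coorientation.*

This fact about the three boundaries is also an input to [C]. Since [ACM] is a preprint, the appendix derives it from published general results.

*Proof of Theorem 1.* Suppose that $W_m\#Z$ fills $(Y_m,\xi)$. By uniqueness, $\xi$ is isotopic to $\xi_m$ as an unoriented plane field. Neither being Legendrian nor the value of tb depends on the coorientation. So, by Proposition 2, $J$ is isotopic to a $\xi$-Legendrian knot $J'$ with $\operatorname{tb}(J')=0$.

The knot $J$ bounds the cocore of the 2-handle, so $J'$ bounds a disk $D\subset W_m$. Since $W_m$ is contractible, $D$ induces the Seifert framing. We may form the connected sum away from $D$. The slice-Bennequin inequality then gives $0\le-1$, a contradiction. ∎

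## 3. Proof of Proposition 2

### Notation

Let $P(a_1,\dots,a_n)$ be the pretzel link whose $i$-th column has $a_i$ right-handed half twists. The columns are cyclically ordered. We use two elementary moves.

**(P1)** Adjacent columns $(1,-2)$ or $(-2,1)$ may be replaced by the single column $(2)$. This is the identity $1-\frac12=\frac12$ of rational tangles.

**(P2)** The component between adjacent columns $(-2,2)$ is a *ring*, meaning a round circle around two parallel strands. Giving these strands $n$ right-handed full twists and deleting the ring replaces $(-2,2)$ by $(2n)$.

In the usual picture of the Mazur link, $K$ winds twice around $A$, winds once back, and closes up with a positive clasp. This is $P(1,4,-2,1)$. By (P1),

$$A\cup K=P(1,4,2),$$

where $K$ is the component passing through the column $(1)$. This is the familiar description of the Mazur link as the two-bridge link $C(4,1,2)$; compare [PX, Proposition 4.3].

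The manifold $Y_m$ is surgery on this link, with coefficient $0$ on $A$ and $m$ on $K$. The knot $J$ is a small meridian of $K$. Its 0-framing in the diagram is the framing induced by the cocore, so it is the Seifert framing of $J$ in $Y_m$. Throughout the moves below, $J$ remains a 0-framed meridian of $K$.

### Step 1: pass to the chain link

By (P2), $P(1,4,2)$ is obtained from $P(1,-2,2,2)$ by two right-handed full twists along the ring. Call this ring $C$. It links each of $A$ and $K$ once. The corresponding Rolfsen twist [GS, §5.3] changes the coefficient $-\frac12$ on $C$ to $\infty$, and adds $2$ to the other two coefficients. Hence $Y_m$ is surgery on $P(1,-2,2,2)$ with coefficients

$$K:\ m-2,\qquad C:\ -\tfrac12,\qquad A:\ -2. \tag{1}$$

By (P1), this link is the chain $P(2,2,2)$. A rotation of order three permutes its components cyclically. We may therefore redraw it as $P(1,-2,2,2)$ **with $K$ as the ring**, and with $A$ passing through the column $(1)$.

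### Step 2: read the chain as a front

We recall Gompf's standard form [Go, §2], [GS, Chapter 11]. A front whose strands run through one 1-handle describes a Legendrian link in $\partial(S^1\times B^3)$. To obtain a smooth surgery diagram, close up the strands by parallel arcs and put a 0-framed ring around them. The contact framing of a component is its writhe minus its number of left cusps. Legendrian surgery, whose coefficient is one less than the contact framing, produces a Stein fillable contact manifold.

Consider the following front, drawn together with its ring $K$. The left and right ends are identified.

```
                               .---.
 A  -------.       .----------|-------------
            \     /           |     |
             \   /            |     |
              \ /             |     |
               X              |     |  K
              / \             |     |
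             /   \            |     |
            /     \           |     |
           /   _   \          |     |
          /   / \   \         |     |
         <---/---\--->        |     |
            /     \           |     |
 C  -------'       '----------|-------------
                               '---'
```

In words, $A$ is a horizontal strand with one downward swallowtail, that is, a Legendrian Reidemeister I kink. The strand $C$ has no cusps. It rises across the bottom edge of the swallowtail and comes back. As in every front, the strand of smaller slope is in front at each of these three crossings. The left side of $K$ passes in front of both strands, and its right side passes behind them.

The closed-up diagram is a cycle of four horizontal twist regions. Such a region is right-handed exactly when the strand of smaller slope is in front. In cyclic order, the regions are:

| Twist region | Half twists |
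|---|---|
| $A$ with itself | $1$ |
| $A$ with the top of $K$ | $-2$ |
| the bottom of $K$ with $C$ | $2$ |
| $C$ with the bottom edge of the swallowtail | $2$ |

So this is the link $P(1,-2,2,2)$, labelled as at the end of Step 1.

The component $A$ has one positive self-crossing and one left cusp, while $C$ has no self-crossings and no cusps. Both therefore have contact framing $0$.

### Step 3: do Legendrian surgery

Below $C$, add $m-1$ horizontal strands through the 1-handle. They are parallel meridians of $K$, each with contact framing $0$. Take the lowest one to be $J$. Perform Legendrian surgery on the following knots.

- A single stabilization of $A$. This is $(-2)$-surgery on $A$.
- The strand $C$ and a small vertical translate of it. These are $(-1)$-surgeries on two 0-framed parallel copies of $C$, which together amount to $(-\frac12)$-surgery on $C$.
- The $m-2$ added strands other than $J$. These are $(-1)$-framed meridians of $K$. Blowing them down changes the coefficient of $K$ from $0$ to $m-2$.

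The result is exactly the diagram (1), so we obtain a Stein fillable contact structure $\xi_m$ on $Y_m$. The surgeries take place away from $J$, which remains Legendrian. Its contact framing is the 0-framing of the diagram, which is its Seifert framing in $Y_m$. Thus $\operatorname{tb}(J)=0$. ∎

**Remark (orientations).** Write $M(e;r_1,\dots,r_n)$ for surgery on an $e$-framed unknot and $n$ meridians with coefficients $-1/r_i$. For $m=3$, blow down $K$ in (1). This gives $P(1,-2,2)=P(2,2)$, the right-handed $(2,4)$ torus link, with coefficients $-3$ and $-\frac32$. Its components are regular fibres of $S^3=M(-1;\frac12)$, with fibre framing $2$. Hence $Y_3=M(-1;\frac12,\frac15,\frac27)$, which is $\Sigma(2,5,7)$ with its singularity orientation.

The knot $J$ has trivial Alexander polynomial, because its 0-surgery is $S^1\times S^2$. Since $Y_{m+1}$ is $(-1)$-surgery on $J\subset Y_m$, all $Y_m$ have the same Casson invariant. With their singularity orientations, the three Brieskorn spheres all have Casson invariant $-2$. This confirms the orientations of $Y_2$ and $Y_4$.

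## Appendix: proof of the uniqueness statement

This appendix reproves a known result by standard methods. A reader who accepts the references to [MT] and [ACM], as [C] does, can omit it.

The three manifolds are $Y=M(-1;r_1,r_2,r_3)$, where $r_i=b_i/a_i$ in lowest terms and $a_i=b_iv_i+1$:

| $Y$ | $(r_1,r_2,r_3)$ | $(v_1,v_2,v_3)$ |
|---|---|---|
| $\Sigma(2,3,13)$ | $(1/2,\ 1/3,\ 2/13)$ | $(1,2,6)$ |
| $\Sigma(2,5,7)$ | $(1/2,\ 2/7,\ 1/5)$ | $(1,3,4)$ |
| $\Sigma(3,4,5)$ | $(1/3,\ 2/5,\ 1/4)$ | $(2,2,3)$ |

In each case $1-\sum r_i=1/(a_1a_2a_3)$. Let $\xi$ be a fillable, hence tight, contact structure on $Y$. The *twisting* of a Legendrian knot isotopic to a regular fibre is its contact framing minus the fibre framing.

**The twisting is always negative.** Otherwise, after stabilizing, some Legendrian regular fibre has twisting $0$. Attach a Weinstein handle to a filling along it. The result is a filling of $M(0;r_1,r_2,r_3)$. The fibre framing exceeds the Seifert framing by $a_1a_2a_3$, so this filling contains a class of square $a_1a_2a_3-1>0$.

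However, $-M(0;r_1,r_2,r_3)=M(-3;1-r_1,1-r_2,1-r_3)$ bounds a negative definite plumbing tree with no bad vertex, so it is an L-space [OS1, Lemma 2.6]. Every filling of an L-space has $b_2^+=0$ [OS2, Theorem 1.4]. This is a contradiction.

**Normal form.** Let $-q<0$ be the maximal twisting. We use Ghiggini's normal form [Gh, Propositions 2.1, 2.6, 3.3 and Corollary 3.4], which holds for every tight structure of negative maximal twisting on any $M(-1;r_1,r_2,r_3)$. We negate his slopes, so that the fibre has slope $\infty$ and the meridian of the $i$-th singular fibre has slope $r_i$.

The normal form gives neighbourhoods $U_i$ of the singular fibres, each with convex boundary and two dividing curves of slope $p_i/q$ in lowest terms, such that:

- **(a)** $p_i/q>r_i$, and every fraction strictly between them has denominator greater than $q$;
- **(b)** $p_1+p_2+p_3=q+1$;
- **(c)** these numbers determine $\xi$ outside the $U_i$, up to an isotopy that extends over $Y$.

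(The denominator inequality in (a) is misprinted in Proposition 2.1 of the arXiv version. It appears correctly in that proposition's proof and in Theorem 1.1 there.)

**The slopes are forced.** Put $d_i=p_ia_i-qb_i\ge1$. By (b),

$$\sum\frac{d_i}{a_i}=1+q\Big(1-\sum r_i\Big)>1>\sum\frac1{a_i},$$

so $d_i\ge2$ for some $i$. For this $i$, consider the fractions

$$s_k=\frac{1+kb_i}{v_i+ka_i},\qquad k\ge0.$$

They decrease to $r_i$, and each is a Farey neighbour both of $r_i$ and of the next one. Since $d_i\ge2$, the slope $p_i/q$ is not one of them. It cannot lie between $s_{k+1}$ and $s_k$, because then $s_{k+1}$ would have denominator less than $q$, contrary to (a). So $p_i/q>s_0=1/v_i$, and (a) gives $q<v_i\le v_3$.

By (a) we also have $p_j=\lfloor qr_j\rfloor+1$ for every $j$. For $q=1,\dots,v_3-1$, the sums $p_1+p_2+p_3$ in the three cases are

$$(3,4,5,6,6),\qquad(3,4,4),\qquad(3,3).$$

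Only $q=v_3-1$ satisfies (b). The slopes are therefore, respectively,

$$\big(\tfrac35,\tfrac25,\tfrac15\big),\qquad\big(\tfrac23,\tfrac13,\tfrac13\big),\qquad\big(\tfrac12,\tfrac12,\tfrac12\big).$$

**Conclusion.** Apply Honda's classification of tight solid tori [H, Theorem 2.3]. In each case $d_1=d_2=1$, so $U_1$ and $U_2$ have longitudinal dividing curves and each carries a unique tight structure. For $U_3$, the shortest increasing Farey path from the meridian to the boundary slope is $r_3,\ \frac1{q+1},\ \frac1q$. So $U_3$ is a standard solid torus with one basic slice attached.

By (c), the sign of this basic slice determines $\xi$ up to isotopy. Reversing the coorientation reverses the sign. This proves uniqueness. ∎
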